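\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\slim}{s-lim}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Han}{\mathfrak{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
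\newcommand{\ess}{{\mathrm{ess}}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{\bf Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\begin{document}

\title[Multiplicity and singularities of Hankel operators]{Spectral multiplicity of Hankel operators and singularities of their symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a Hankel operator with a bounded symbol which is continuous outside a closed set $Z$. We prove that the multiplicity of the continuous spectrum of $\abs{\Gamma}$, including the singular continuous part, does not exceed the number of points of $Z$. Nothing is assumed about the symbol near $Z$. We then show that continuity outside a non-empty set $Z$ imposes no other restriction on $\abs{\Gamma}$, and we classify the self-adjoint operators $\Gamma$ of this kind up to unitary equivalence whenever $Z$ contains a real point. When $Z$ is the whole circle, these classifications become the theorems of Treil and of Megretski\u{\i}, Peller and Treil. Finally, we remove the assumption of positivity from Pushnitski's Schr\"odinger-type theorem on eigenfunctions of integral Hankel operators.
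\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:a}

\subsection{Hankel operators and symbols}
A function $\phi\in L^\infty(\bbT)$ on the unit circle defines the Hankel operator
\[
\Gamma=\Gamma_\phi=\{h_{j+k}\}_{j,k\geq0},\qquad
h_n=\frac1{2\pi}\int_0^{2\pi}\phi(\ee^{\ii x})\ee^{\ii nx}\dd x,
\]
in $\ell^2=\ell^2(\bbZ_+)$, and $\phi$ is called a symbol of $\Gamma$. By Nehari's theorem, the operators so obtained are all the bounded solutions of
\begin{equation}
\Gamma S=S^*\Gamma,
\label{eq:a1}
\end{equation}
where $S$ is the right shift. By Hartman's theorem, $\Gamma$ is compact if and only if it has a continuous symbol; see \cite[Chapter 1]{Peller} for both facts.

For a closed set $Z\subset\bbT$, let $\Han(Z)$ be the class of Hankel operators that have a bounded symbol continuous on $\bbT\setminus Z$. Thus $\Han(\varnothing)$ consists of the compact Hankel operators and $\Han(\bbT)$ of all bounded ones. The subject of this paper is the dependence of the spectral theory of $\Gamma\in\Han(Z)$ on $Z$.

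For a bounded self-adjoint operator $R$ in a separable Hilbert space, let $\sigma$ be a scalar spectral measure of $\abs{R}$, restricted to $(0,\infty)$. We write $\sigma_{\rm ac}$, $\sigma_{\rm s}$ and $\sigma_{\rm c}$ for its absolutely continuous, singular and continuous parts. The multiplicities $\nu_R(\pm s)\in\{0,1,\dots,\infty\}$ of the spectrum of $R$ at $\pm s$ are defined for $\sigma$-a.e. $s>0$, and
\[
\nu_{\abs{R}}(s)=\nu_R(s)+\nu_R(-s).
\]
We agree that $\infty-\infty=0$. The number of points of a set $Z$ is $\#Z\in\{0,1,\dots,\infty\}$.

\subsection{Earlier work on multiplicity}
Every Hankel operator $R=\Gamma$, and its modulus $R=\abs{\Gamma}=(\Gamma^*\Gamma)^{1/2}$, satisfies
\begin{equation}
\text{$R$ is not invertible, and $\dim\Ker R$ is $0$ or $\infty$.}
\label{eq:a2}
\end{equation}
Indeed, by \eqref{eq:a1}, $\Gamma S^n\to0$ strongly and $\Ker\Gamma$ is invariant under $S$. If the symbol is unrestricted, then little else can be said.

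\begin{proposition}\cite{Treil,MPT}\label{prp:a1}
Let $R$ be a bounded self-adjoint operator.
\begin{enumerate}[\rm (i)]
\item
If $R\geq0$, then $R$ is unitarily equivalent to the modulus of a Hankel operator if and only if \eqref{eq:a2} holds.
\item
$R$ is unitarily equivalent to a Hankel operator if and only if \eqref{eq:a2} holds and $\abs{\nu_R(s)-\nu_R(-s)}$ is at most $2$ for $\sigma_{\rm ac}$-a.e. $s$ and at most $1$ for $\sigma_{\rm s}$-a.e. $s$.
\end{enumerate}
\end{proposition}

Part (i), due to Treil, answered a question of Khrushchev and Peller \cite{KP}. Part (ii) is the Megretski\u{\i}--Peller--Treil theorem.

In concrete classes of Hankel operators, on the other hand, the multiplicity is small. Suppose that $\phi$ has finitely many jumps, is continuous elsewhere and has some regularity at the jumps. Then every jump $\varkappa$ contributes a simple band $[0,\abs{\varkappa}/2]$ to the absolutely continuous spectrum of $\abs{\Gamma}$. This was established by scattering theory, see Howland \cite{Howland} and Pushnitski and Yafaev \cite{PY1,PY2}, following Power's work \cite{Power} on the essential spectrum. For smooth self-adjoint integral Hankel operators commuting with a dilation, Pushnitski and Sobolev \cite{PS} proved, by means of elliptic functions, that the continuous spectrum of the modulus has multiplicity two. For positive integral Hankel operators, the non-zero spectrum has multiplicity at most two by Proposition~\ref{prp:a1}(ii), and it is simple if the kernel function is suitably regular at zero or at infinity \cite{PT}.

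Pushnitski \cite{Pu} recently developed the last two facts into a theory of eigenfunctions of positive Hankel operators, which runs parallel to the theory of Schr\"odinger operators on the line and on the half-line. We will see that, on the continuous spectrum, all of these bounds on multiplicity are cases of one theorem, in which neither positivity nor periodicity nor regularity plays a role.

\subsection{Channels}
The continuous spectrum of a Schr\"odinger operator on a graph with $N$ infinite ends has multiplicity at most $N$. For a Hankel operator, the ends are replaced by points of the circle.

\begin{definition*}
A point $\zeta\in\bbT$ is an \emph{open channel} of $\Gamma$ at the level $s>0$ if there is an orthonormal sequence $f_n\in\ell^2$ such that
\[
(S-\zeta)f_n\to0\quad\text{ and }\quad(\abs{\Gamma}-s)f_n\to0.
\]
We denote the set of these points by $Z_\Gamma(s)$.
\end{definition*}

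A channel can be open only where the symbol oscillates. More precisely, put
\[
\omega_\phi(\zeta)=\inf\bigl\{\norm{\phi-c}_{L^\infty(I)}:\ c\in\bbC,\ I\ni\zeta\text{ an open arc}\bigr\}.
\]
Then $\zeta\in Z_\Gamma(s)$ implies $\omega_\phi(\zeta)\geq s$, see Lemma~\ref{lma:b1}. Our first main result concerns all bounded Hankel operators.

\begin{theorem}\label{thm:A}
Let $\phi\in L^\infty(\bbT)$ and $\Gamma=\Gamma_\phi$. Then for almost every $s>0$ with respect to the continuous part of the spectral measure of $\abs{\Gamma}$,
\begin{equation}
\boxed{\nu_{\abs{\Gamma}}(s)\leq\#Z_\Gamma(s)\leq\#\{\zeta\in\bbT:\omega_\phi(\zeta)\geq s\}.}
\label{eq:a3}
\end{equation}
In particular, for $\Gamma\in\Han(Z)$ the continuous spectrum of $\abs{\Gamma}$ has multiplicity at most $\#Z$.
\end{theorem}

At a jump $\varkappa$ we have $\omega_\phi=\abs{\varkappa}/2$, so for the symbols of \cite{Howland,PY1,PY2} both inequalities in \eqref{eq:a3} are equalities on the absolutely continuous spectrum. No such bound holds for eigenvalues: already a finite rank Hankel operator can have a singular value of any finite multiplicity.

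\begin{example}
If $\Gamma$ is bounded and $h_{n+1}-h_n=o(1/n)$, then $\Gamma(S-I)$ is compact, and only the channel $\zeta=1$ can be open. Hence the continuous spectrum of $\abs{\Gamma}$ is simple.
\end{example}

\begin{example}
A conformal map turns a bounded continuous function on $\bbR$ into a function on $\bbT$ with at most one discontinuity. Thus, in the Hardy space of the half-plane, the modulus of any Hankel operator with a bounded continuous symbol (for instance, an almost periodic one) has simple continuous spectrum.
\end{example}

\subsection{The inverse problem in $\Han(Z)$}
For moduli, Theorem~\ref{thm:A} is the only effect that $Z$ has on the spectrum.

\begin{theorem}\label{thm:B}
Let $Z\subset\bbT$ be closed and non-empty. A bounded operator $R\geq0$ is unitarily equivalent to $\abs{\Gamma}$ for some $\Gamma\in\Han(Z)$ if and only if \eqref{eq:a2} holds and $\nu_R(s)\leq\#Z$ for $\sigma_{\rm c}$-a.e. $s$.
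\end{theorem}

A self-adjoint Hankel matrix is real, and so its sets $Z_\Gamma(s)$ are symmetric under complex conjugation. In this case the position of $Z$ matters as well as its size.

\begin{theorem}\label{thm:C}
Let $Z\subset\bbT$ be closed and symmetric under complex conjugation, and suppose that $r=\#(Z\cap\{1,-1\})$ is not zero. A bounded self-adjoint operator $R$ is unitarily equivalent to some $\Gamma\in\Han(Z)$ if and only if \eqref{eq:a2} holds and
\begin{enumerate}[\rm (i)]
\item
$\abs{\nu_R(s)-\nu_R(-s)}\leq1$ for $\sigma_{\rm s}$-a.e. $s$;
\item
$\abs{\nu_R(s)-\nu_R(-s)}\leq r$ for $\sigma_{\rm ac}$-a.e. $s$;
\item
$\nu_R(s)+\nu_R(-s)\leq\#Z$ for $\sigma_{\rm c}$-a.e. $s$.
\end{enumerate}
\end{theorem}

For $Z=\bbT$ these two theorems reduce to Proposition~\ref{prp:a1}, and the number $2$ in that proposition is the number of real points of the circle. Of Proposition~\ref{prp:a1}, we will use only the necessity of condition (i) of Theorem~\ref{thm:C}.

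\begin{remark*}
For $r=0$ our proof of necessity remains valid, but the conditions are no longer sufficient; for example, the essential spectrum must then be symmetric about zero. We do not give a classification in this case. The special role of $\pm1$ is familiar from \cite{Power,PY2}, and from the symmetry principle for compact operators in \cite{PY3}.
\end{remark*}

\subsection{The Hankel equation without positivity}\label{sec:a5}
We now return to the setting of \cite{Pu}, that is, to the operators
\[
(Hf)(t)=\int_0^\infty h(t+s)f(s)\dd s\quad\text{ in }L^2(\bbR_+).
\]
They become Hankel matrices in the basis of Laguerre functions. We assume only that $h\in C^1(\bbR_+)$ is real and
\begin{equation}
\abs{h(t)}+t\abs{h'(t)}\leq C/t,\qquad t>0.
\label{eq:a4}
\end{equation}
Every bounded positive $H$ satisfies \eqref{eq:a4}, see \cite[Proposition 2.2]{Pu}. In Section~\ref{sec:h1} we check that $H\in\Han(Z)$, with $Z$ as in the following table.

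{\renewcommand{\arraystretch}{1.3}
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Assumption in addition to \eqref{eq:a4} & $Z$ & Schr\"odinger analogue\\
\hline
None & $\{1,-1\}$ & line\\
$h(t)=O(1)$ as $t\to0$ & $\{-1\}$ & half-line\\
$h(t)=O(t^{-2})$ as $t\to\infty$ & $\{1\}$ & half-line\\
Both & $\varnothing$ & finite interval\\
\hline
\end{tabular}
\end{center}
}

The four rows contain the general, the two semi-regular and the regular cases of \cite{Pu}. By Theorem~\ref{thm:C}, for every self-adjoint operator in $\Han(\{1,-1\})$, of whatever sign, the absolutely continuous spectrum has multiplicity at most two and the singular continuous spectrum is simple, as for a Schr\"odinger operator on the line.

There is also a pointwise statement. Put $m(t)=\min\{t,1/t\}$. Following \cite{Pu}, let $\calB_0$ be the class of measurable $f$ such that $\abs{f(t)}\leq C_\eps t^{-1/2}m(t)^{-\eps}$ for every $\eps>0$. For real $E\neq0$, let $\calV(E)$ be the space of solutions $f\in\calB_0$ to the integral equation $Hf=Ef$.

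\begin{theorem}\label{thm:D}
Assume \eqref{eq:a4}.
\begin{enumerate}[\rm (i)]
\item
If $\calV(E)\neq\{0\}$, then $E\in\spec(H)$.
\item
For $H$-spectrally almost every $E\neq0$, we have $\dim\calV(E)\geq\nu_H(E)$.
\item
For every real $E\neq0$,
\[
\dim\calV(E)+\dim\calV(-E)\leq2+\dim\Ker(H^2-E^2).
\]
\end{enumerate}
\end{theorem}

This is the sign-indefinite counterpart of the main theorem of \cite{Pu} on the general case. Parts (i) and (ii) are obtained by adapting the arguments given there. The new feature of (iii) is that two dimensions are shared between $E$ and $-E$.

\subsection{Ideas of the proofs}
The operator $A=\Gamma^*\Gamma$ commutes with $S$ up to a term of rank two. So in each fibre of the spectral representation of $A$ there is a subspace of codimension at most two on which the commutation is exact. This alone leads to the bound $2\#Z$, and the factor $2$ has to be removed in two different ways. On the singular continuous spectrum the codimension turns out to be at most one; for eigenspaces, a similar fact underlies the work of G\'erard and Grellier \cite{GG}. On the absolutely continuous spectrum we use the limits $U_\pm$ of $\ee^{\ii tA}S\ee^{-\ii tA}$, which are symbols in the sense of Carey and Pincus \cite{CP}, and show that their fibres have simple eigenvalues.

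For the inverse problem we use the scheme of \cite{Treil,MPT}, in the form developed in \cite{GP,LT,GPT}. One guesses the pair $(\Gamma,\Gamma S)$ in an abstract space and must prove that the powers of a certain contraction tend to zero. Trace class arguments were applied to this last question in \cite{GPT}. Our task is to produce pairs with prescribed multiplicities for which the contraction is, in a weighted sense, a trace class perturbation of a diagonal unitary operator with essential spectrum in $Z$. This one property yields both the convergence of powers and the location of the singularities.

\subsection{The structure of the paper}
Section~\ref{sec:b} contains preliminaries. Theorem~\ref{thm:A} is proved in Sections~\ref{sec:c} and \ref{sec:d}. In Section~\ref{sec:e} we prove a realisation theorem, from which Theorems~\ref{thm:B} and \ref{thm:C} are derived in Sections~\ref{sec:f} and \ref{sec:g}. The proof of Theorem~\ref{thm:D} in Section~\ref{sec:h} is independent of the rest.

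\section{Notation and preliminaries}\label{sec:b}

\subsection{Notation}
Inner products are linear in the first argument. We write $X\equiv Y$ if $X-Y$ is trace class; $\norm{\cdot}_1$ is the trace norm and $\norm{\cdot}_\ess$ is the essential norm. The spectral projections of a self-adjoint operator $A$ are $\calE_A(\Delta)$, and $A^\perp$ is the restriction of $A$ to $(\Ker A)^\perp$. We use the standard fact that a bounded (linear or anti-linear) map between direct integrals which intertwines the spectral projections acts fibre by fibre.

\subsection{The commutator}
Let $\Gamma$ be a bounded Hankel operator, let $\calC$ be the complex conjugation in $\ell^2$, and let $e=(1,0,0,\dots)$. We set
\[
A=\Gamma^*\Gamma,\qquad K=\calC\Gamma,\qquad u=Ke=\Gamma^*e,\qquad v=Su,\qquad w=S^*Ae.
\]
Since the matrix of $\Gamma$ is symmetric, the anti-linear operator $K$ satisfies
\begin{equation}
K^2=A,\qquad KS=S^*K.
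\label{eq:b1}
\end{equation}
In particular, $K$ commutes with the spectral projections of $A$. From \eqref{eq:a1} and $SS^*=I-\jap{\cdot,e}e$ we get $S^*AS=A-\jap{\cdot,u}u$. Multiplying by $S$ on the left, we obtain
\begin{equation}
\boxed{AS-SA=\jap{\cdot,w}e-\jap{\cdot,u}v.}
\label{eq:b2}
\end{equation}

\subsection{Channels and symbols}
By \eqref{eq:b2}, the images of $S$ and $\abs{\Gamma}$ in the Calkin algebra commute, and the first of them is unitary. Let $\Lambda\subset\bbT\times[0,\infty)$ be their joint spectrum, which is a compact set. Denoting by $T_\chi$ the Toeplitz operator with a symbol $\chi\in C(\bbT)$, we have
\begin{equation}
\norm{T_\chi\theta(\abs{\Gamma})}_\ess=\norm{\theta(\abs{\Gamma})T_\chi}_\ess=\max_{(\zeta,s)\in\Lambda}\abs{\chi(\zeta)\theta(s)}
\label{eq:b3}
\end{equation}
for every continuous $\theta$. A point $(\zeta,s)$ lies in $\Lambda$ if and only if zero is in the essential spectrum of $(S-\zeta)^*(S-\zeta)+(\abs{\Gamma}-s)^2$. Therefore
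\[
Z_\Gamma(s)=\{\zeta:(\zeta,s)\in\Lambda\},\qquad s>0.
\]
Each set $\{s:\#Z_\Gamma(s)\geq N\}$ is an $F_\sigma$, so $\#Z_\Gamma(s)$ is a Borel function.

\begin{lemma}\label{lma:b1}
Let $\Gamma=\Gamma_\phi$ and let $Z\subset\bbT$ be closed.
\begin{enumerate}[\rm (i)]
\item
If $\zeta\in Z_\Gamma(s)$, then $\omega_\phi(\zeta)\geq s$.
\item
$\Gamma\in\Han(Z)$ if and only if $Z_\Gamma(s)\subset Z$ for all $s>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $\Gamma_\phi T_\chi-\Gamma_{\phi\chi}$ has finite rank for $\chi(z)=z^n$, $n\in\bbZ$, and so it is compact for all continuous $\chi$. If $\zeta\in Z_\Gamma(s)$ and $0\leq\chi\leq\chi(\zeta)=1$, then \eqref{eq:b3} gives
\[
s\leq\norm{\Gamma T_\chi}_\ess=\norm{\Gamma_{(\phi-c)\chi}}_\ess\leq\norm{(\phi-c)\chi}_\infty,\qquad c\in\bbC.
\]
This proves (i) and the ``only if'' part of (ii).

Suppose that all $Z_\Gamma(s)$ lie in $Z$. Cover $\bbT\setminus Z$ by open arcs $I_j$, whose closures do not meet $Z$, so that the cover is locally finite in $\bbT\setminus Z$ and no point belongs to more than two arcs. Let $\chi_j$ be a continuous partition of unity with compact supports in $I_j$. By \eqref{eq:b3}, each $\Gamma_{\phi\chi_j}$ is compact. A rotation of the symbol multiplies a Hankel matrix on both sides by a diagonal unitary, so it acts on compact Hankel operators continuously in norm. Convolving $\phi\chi_j$ with a narrow bump, we therefore obtain a continuous function $\phi_j$ supported in $I_j$ with
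\[
\norm{\phi_j}_\infty\leq\norm{\phi}_\infty,\qquad\norm{\Gamma_{\phi\chi_j}-\Gamma_{\phi_j}}\leq2^{-j}.
\]
The function $\psi=\phi\1_Z+\sum_j\phi_j$ is bounded, and it is continuous outside $Z$. The operator $\Gamma_\phi-\Gamma_\psi=\sum_j(\Gamma_{\phi\chi_j}-\Gamma_{\phi_j})$ is compact, so it has a continuous symbol. Hence $\Gamma\in\Han(Z)$.
\end{proof}

\subsection{Trace class scattering}

\begin{proposition}[Pearson]\cite[Theorem XI.7]{RS3}\label{prp:b2}
Let $P$ and $Q$ be bounded self-adjoint operators and let $L$ be a bounded operator with $PL\equiv LQ$. Then the strong limits of $\ee^{\ii tP}L\ee^{-\ii tQ}$ as $t\to\pm\infty$ exist on the absolutely continuous subspace of $Q$. They intertwine $Q$ with $P$, and so their ranges lie in the absolutely continuous subspace of $P$.
\end{proposition}

\begin{corollary}\label{cor:b3}
Let $U$ and $W$ be unitary operators with pure point and absolutely continuous spectrum respectively. If $UL\equiv LW$, then $LW^n\to0$ strongly as $n\to\infty$.
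\end{corollary}
\begin{proof}
Since $\norm{U^nL-LW^n}_1\leq\abs{n}\norm{UL-LW}_1$, we have $f(U)L\equiv Lf(W)$ for all $f\in C^\infty(\bbT)$. Write $U=\ee^{-\ii P}$ and $W=\ee^{-\ii Q}$ with $\norm{P},\norm{Q}\leq\pi$, and let $\chi\in C^\infty(\bbT)$ vanish near $-1$. Then $L_\chi=\chi(U)L\chi(W)$ satisfies $PL_\chi\equiv L_\chi Q$. Proposition~\ref{prp:b2} gives $L_\chi W^n\to0$. As $L_\chi\equiv L\chi(W)^2$ and $W^n\to0$ weakly, it follows that $LW^n\chi(W)^2\to0$ strongly. The ranges of the operators $\chi(W)^2$ span a dense set.
\end{proof}

\section{Proof of Theorem~\ref{thm:A} (singular continuous spectrum)}\label{sec:c}

\subsection{Exact commutation in codimension one}
In this section
\[
\calH=\int^\oplus\calH(\lambda)\dd\rho(\lambda)
\]
is the spectral representation of $A$ on its singular continuous subspace, with a finite measure $\rho$. For $x\in\ell^2$, we denote by $x(\lambda)$ the components of the projection of $x$ onto $\calH$. For an interval $\Delta$ we write $x_\Delta=\calE_A(\Delta)x$. We must prove that $\dim\calH(\lambda)\leq\#Z_\Gamma(\sqrt\lambda)$ for $\rho$-a.e. $\lambda$.

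\begin{lemma}\label{lma:c1}
For $\rho$-a.e. $\lambda$, the vectors $u(\lambda)$ and $w(\lambda)$ are linearly dependent.
\end{lemma}
\begin{proof}
Let $f,g\in\calH$ and $\Delta=[\lambda-\delta,\lambda+\delta]$. Replacing $A$ by $A-\lambda$ in \eqref{eq:b2}, we see that
\[
\abs{\jap{f_\Delta,w}\jap{e,g_\Delta}-\jap{f_\Delta,u}\jap{v,g_\Delta}}\leq2\delta\norm{f_\Delta}\norm{g_\Delta}.
\]
Divide by $\rho(\Delta)^2$ and let $\delta\to0$. Since $\rho$ is singular, $\delta/\rho(\Delta)\to0$ for $\rho$-a.e. $\lambda$. We apply the Lebesgue differentiation theorem for $\rho$ and let $f,g$ run over a countable dense set. The result is
\[
\jap{\cdot,w(\lambda)}e(\lambda)=\jap{\cdot,u(\lambda)}v(\lambda)\quad\text{ for $\rho$-a.e. }\lambda.
\]
Where $e(\lambda)\neq0$, this makes $w(\lambda)$ a multiple of $u(\lambda)$. Almost everywhere on the set where $e(\lambda)=0$ we have $u(\lambda)=0$, because $u=Ke$ and $K$ commutes with $\calE_A$.
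\end{proof}

Let $\calD(\lambda)$ be the orthogonal complement of $u(\lambda)$ and $w(\lambda)$ in $\calH(\lambda)$; it has codimension at most one. The direct integral $\calD$ of these subspaces reduces $A$, and $AS=SA$ on $\calD$ by \eqref{eq:b2}. Hence $S$ maps $\calD$ into $\calH$ and acts there by isometries $S(\lambda):\calD(\lambda)\to\calH(\lambda)$.

\subsection{The main argument}
Suppose that for some integer $N\geq0$ and some Borel set $G$ with $\rho(G)>0$,
\[
\#Z_\Gamma(\sqrt\lambda)=N<\dim\calH(\lambda),\qquad\lambda\in G.
\]
The successive conditions $S(\lambda)^jx\in\calD(\lambda)$, $0\leq j<N$, define a measurable family of subspaces of codimension at most $N$. Choose $f\in\calH$ such that $f(\lambda)$ is a unit vector of this subspace for $\lambda\in G$, and $f(\lambda)=0$ otherwise. Put $f_j=S^jf$ for $0\leq j\leq N$. Then $f_j\in\calH$, $f_j(\lambda)=S(\lambda)^jf(\lambda)$, and
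\begin{equation}
P(S)\theta(A)f=\theta(A)P(S)f
\label{eq:c1}
\end{equation}
for every polynomial $P$ of degree at most $N$ and every bounded Borel function $\theta$.

Fix $\lambda\in G$ which is a Lebesgue point, with respect to $\rho$, of all the functions $\jap{f_j(\cdot),f_k(\cdot)}$. Let $P(z)=\sum_jc_jz^j$ be the monic polynomial of degree $N$ vanishing on $Z_\Gamma(\sqrt\lambda)$, and let $\Delta=[\lambda-\delta,\lambda+\delta]$. By Wiener's theorem, $\ee^{\ii t_nA}f_\Delta\to0$ weakly along some sequence $t_n$. By \eqref{eq:c1}, the norm of $P(S)\ee^{\ii t_nA}f_\Delta$ equals $\norm{(P(S)f)_\Delta}$ for all $n$. Therefore
\[
\norm{(P(S)f)_\Delta}\leq\norm{P(S)\calE_A(\Delta)}_\ess\norm{f_\Delta}.
\]
By \eqref{eq:b3}, the essential norm here is at most the supremum of $\abs{P(\zeta)}$ over the points $(\zeta,s)\in\Lambda$ with $\abs{s^2-\lambda}\leq2\delta$. As $\Lambda$ is compact, this supremum tends to zero with $\delta$. Dividing by $\rho(\Delta)^{1/2}$ and passing to the limit, we obtain
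\[
\sum_{j=0}^Nc_jf_j(\lambda)=0,\qquad c_N=1.
\]
If $N=0$, this contradicts $\norm{f(\lambda)}=1$. If $N\geq1$, then for $\rho$-a.e. $\lambda\in G$ the isometry $S(\lambda)$ maps the span of $f_0(\lambda),\dots,f_{N-1}(\lambda)$ into itself, and hence onto itself. The direct integral of these spans is a non-zero subspace $\calN\subset\ell^2$ with $S\calN=\calN$. This is impossible, since $\bigcap_n\Ran S^n=\{0\}$. \qed

\section{Proof of Theorem~\ref{thm:A} (absolutely continuous spectrum)}\label{sec:d}

\subsection{The operators $U_\pm$}
Now let $\calH=\int^\oplus\calH(\lambda)\dd\lambda$ be the absolutely continuous subspace of $A$, and let $x(\lambda)$ be the components of the projection of $x$ onto $\calH$. By \eqref{eq:b2} and Proposition~\ref{prp:b2}, the limits
\[
U_\pm=\slim_{t\to\pm\infty}\ee^{\ii tA}S\ee^{-\ii tA}|_\calH
\]
exist and map $\calH$ into itself. The corresponding limits for $S^*$ also exist and equal $U_\pm^*$. For a compact operator in place of $S$, the limits vanish. Since $S^*S=I$ and $I-SS^*$ is compact, $U_\pm$ are unitary. Approximating $\chi\in C(\bbT)$ by trigonometric polynomials, we get
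\begin{equation}
\chi(U_\pm)=\slim_{t\to\pm\infty}\ee^{\ii tA}T_\chi\ee^{-\ii tA}|_\calH.
\label{eq:d1}
\end{equation}
The operators $U_\pm$ commute with $A$, and so they act by unitary operators $U_\pm(\lambda)$ in $\calH(\lambda)$.

\begin{lemma}\label{lma:d1}
For almost every $\lambda>0$:
\begin{enumerate}[\rm (i)]
\item
$\spec(U_+(\lambda))\subset Z_\Gamma(\sqrt\lambda)$;
\item
$U_+(\lambda)-U_-(\lambda)=2\pi\ii\bigl(\jap{\cdot,w(\lambda)}e(\lambda)-\jap{\cdot,u(\lambda)}v(\lambda)\bigr)$;
\item
$\dim\Ker(U_+(\lambda)-\zeta)=\dim\Ker(U_-(\lambda)-\zeta)$ for all $\zeta\in\bbT$;
\item
no eigenvector of $U_+(\lambda)$ is orthogonal to both $u(\lambda)$ and $w(\lambda)$, and none is orthogonal to both $e(\lambda)$ and $v(\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\chi(\zeta)\theta(s)=0$ on $\Lambda$, then \eqref{eq:b3} and \eqref{eq:d1} give $\chi(U_+(\lambda))\theta(\sqrt\lambda)=0$ a.e. The complement of $\Lambda$ is covered by countably many sets $\{\chi\neq0\}\times\{\theta\neq0\}$ of this kind.

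(ii) Let $f,g\in\calH$ have bounded components. By \eqref{eq:b2},
\[
\jap{(U_+-U_-)f,g}=\ii\int_\bbR\Bigl(\jap{\ee^{-\ii tA}f,w}\jap{e,\ee^{-\ii tA}g}-\jap{\ee^{-\ii tA}f,u}\jap{v,\ee^{-\ii tA}g}\Bigr)\dd t.
\]
Here $\jap{\ee^{-\ii tA}f,w}$ is the Fourier transform of the $L^2$ function $\jap{f(\lambda),w(\lambda)}$, and similarly for the other factors. The claim follows from Plancherel's theorem.

(iii) From \eqref{eq:b1} and $K\ee^{\ii tA}=\ee^{-\ii tA}K$ we get $KU_+=U_-^*K$. The operator $K$ acts by anti-linear maps $K(\lambda)$ with $K(\lambda)^2=\lambda$. Hence $K(\lambda)$ maps $\Ker(U_+(\lambda)-\zeta)$ bijectively onto $\Ker(U_-(\lambda)^*-\overline\zeta)=\Ker(U_-(\lambda)-\zeta)$.

(iv) Let $\calN(\lambda)$ be the orthogonal complement of all the vectors $U_+(\lambda)^nu(\lambda)$ and $U_+(\lambda)^nw(\lambda)$, $n\in\bbZ$. It contains every eigenvector orthogonal to $u(\lambda)$ and $w(\lambda)$. The direct integral $\calN$ reduces $A$ and $U_+$. For $f\in\calN$, the vector $\ee^{\ii tA}S\ee^{-\ii tA}f$ is independent of $t$ by \eqref{eq:b2}, so $U_+f=Sf$. Thus $S\calN=\calN$ and $\calN=\{0\}$.

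If $\calN$ is defined with $e,v$ in place of $u,w$, then the adjoint of \eqref{eq:b2} shows that $U_+^*=S^*$ on $\calN$. Since $S^{*n}\to0$ strongly, again $\calN=\{0\}$.
\end{proof}

\subsection{Completing the proof}

\begin{lemma}\label{lma:d2}
For almost every $\lambda$, all eigenvalues of $U_+(\lambda)$ are simple.
\end{lemma}
\begin{proof}
We fix $\lambda$ as in Lemma~\ref{lma:d1} and omit it from the notation. Let $P_\pm$ be the orthogonal projections onto $\Ker(U_\pm-\zeta)$, and suppose that $P_+$ has rank at least two. By (iv), the rank is exactly two, and $e,v$ are linearly independent. By (iii), $P_-$ has rank two as well. We have
\[
P_+-P_-=\slim_{\tau\to1-}(1-\tau)\bigl((I-\tau\overline\zeta U_+)^{-1}-(I-\tau\overline\zeta U_-)^{-1}\bigr),
\]
and so, by (ii) and the resolvent identity, $P_+-P_-$ has rank at most two. If $\Ran P_+\cap\Ran P_-$ were trivial, then $P_+-P_-$ would be injective on the four-dimensional space $\Ran P_++\Ran P_-$. Hence there is $x\neq0$ with $U_+x=U_-x=\zeta x$. By (ii), $\jap{x,w}e=\jap{x,u}v$. It follows that $x$ is orthogonal to $u$ and $w$, contrary to (iv).
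\end{proof}

If $Z_\Gamma(\sqrt\lambda)$ is finite, then the spectrum of $U_+(\lambda)$ consists of at most $\#Z_\Gamma(\sqrt\lambda)$ eigenvalues, all of them simple. Thus $\dim\calH(\lambda)\leq\#Z_\Gamma(\sqrt\lambda)$. Together with Section~\ref{sec:c} and Lemma~\ref{lma:b1}, this proves Theorem~\ref{thm:A}. \qed

\begin{corollary}\label{cor:d3}
If $\Gamma$ is self-adjoint, then for $\sigma_{\rm ac}$-a.e. $s$
\[
\abs{\nu_\Gamma(s)-\nu_\Gamma(-s)}\leq\#(Z_\Gamma(s)\cap\{1,-1\}).
\]
\end{corollary}
\begin{proof}
The operator $\Gamma$ acts in $\calH(s^2)$ with eigenvalues $\pm s$ of multiplicities $\nu_\Gamma(\pm s)$. By \eqref{eq:a1}, $\Gamma U_+=U_+^*\Gamma$, and therefore also $\Gamma U_+^*=U_+\Gamma$. So $U_+(s^2)-U_+(s^2)^*$ maps each of the two eigenspaces into the other. Its kernel is spanned by the eigenvectors of $U_+(s^2)$ with eigenvalues $\pm1$. It remains to apply Lemmas~\ref{lma:d1}(i) and \ref{lma:d2}.
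\end{proof}

\section{A realisation theorem}\label{sec:e}

\subsection{The data}
Let $M\geq0$ be a bounded injective operator in a separable Hilbert space $\calH$, and let $q\in\calH$ with $0<\norm{q}\leq1$. We set
\begin{equation}
p=Mq,\qquad M_1=\bigl(M^2-\jap{\cdot,p}p\bigr)^{1/2}.
\label{eq:e1}
\end{equation}

\begin{lemma}\label{lma:e1}
$M_1\equiv M$.
\end{lemma}
\begin{proof}
We have
\[
M-M_1=\frac1\pi\int_0^\infty\bigl((M_1^2+t)^{-1}-(M^2+t)^{-1}\bigr)\sqrt t\,\dd t.
\]
The difference of resolvents has rank one and trace norm $\norm{(M^2+t)^{-1}p}^2/d(t)$, where
\[
d(t)=1-\jap{(M^2+t)^{-1}p,p}\geq t\jap{(M^2+t)^{-1}q,q}\geq t\norm{(M^2+t)^{-1}p}^2.
\]
This trace norm is at most $1/t$, and it is $O(t^{-2})$ at infinity. So the integral converges in trace norm.
\end{proof}

Let $J$ and $J_1$ be isometric involutions commuting with $M$ and $M_1$ respectively. We assume that they are either both linear or both anti-linear, and put
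\[
R=JM,\qquad R_1=J_1M_1.
\]
In the linear case $R$ and $R_1$ are self-adjoint. In the anti-linear case $\jap{Rx,y}=\jap{Ry,x}$, and likewise for $R_1$.

\begin{theorem}\label{thm:e2}
Assume that:
\begin{enumerate}[\rm (a)]
\item
no non-zero closed subspace orthogonal to $p$ is invariant under both $R$ and $R_1$;
\item
$R_1R\equiv M^2U$ for some unitary operator $U$ with pure point spectrum.
\end{enumerate}
Then there is a bounded Hankel operator $\Gamma$ with the following properties.
\begin{enumerate}[\rm (i)]
\item
$\abs{\Gamma}^\perp$ is unitarily equivalent to $M$. In the linear case, $\Gamma$ is self-adjoint and $\Gamma^\perp$ is unitarily equivalent to $R$.
\item
If $\norm{q}<1$, then $\dim\Ker\Gamma=\infty$. If $\norm{q}=1$ and $q\notin\Ran M$, then $\Ker\Gamma=\{0\}$.
\item
If $\zeta\in Z_\Gamma(s)$ for some $s>0$, then $\overline\zeta\in\spec_\ess(U)$.
\end{enumerate}
\end{theorem}

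The construction of $\Gamma$ and the criterion (ii) are as in \cite{Treil,MPT,GPT}. We include them in the proof, which occupies the rest of this section.

\subsection{The contraction $T$}
Put $k=Jq$, so that $Rk=p$. By \eqref{eq:e1}, $\norm{R_1x}^2=\norm{Rx}^2-\abs{\jap{Rx,k}}^2$. Since $\Ran R$ is dense, the map $Rx\mapsto R_1x$ extends to a linear contraction $T$, and
\begin{equation}
T^*T=I-\jap{\cdot,k}k,\qquad TR=R_1=RT^*,\qquad TM^2\equiv M^2U.
\label{eq:e2}
\end{equation}
Here $R_1=RT^*$ follows from the symmetry of $R$ and $R_1$, and the last relation is (b).

\begin{lemma}\label{lma:e3}
$T^n\to0$ strongly.
\end{lemma}
\begin{proof}
By \cite[Theorems I.3.2 and II.6.4]{NF}, there is a decomposition $\calH=\calH_{\rm s}\oplus\calH_{\rm a}$ reducing $T$, such that $T$ is a singular unitary operator on $\calH_{\rm s}$ and has an absolutely continuous unitary dilation $W$ on $\calH_{\rm a}$.

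\emph{The singular part.}
For $x\in\calH_{\rm s}$ and $y\in\calH_{\rm a}$, consider the numbers
\[
\jap{T^nRy,x}=\jap{RT^{*n}y,x},\qquad n\geq0.
\]
By the left-hand side, they are the moments of a singular measure on $\bbT$. By the right-hand side, they are the moments of an absolutely continuous measure. By the F.~and M.~Riesz theorem the first measure is zero, and so $\jap{Ry,x}=0$. Thus $\calH_{\rm a}$ and $\calH_{\rm s}$ are invariant under $R$ and under $R_1=TR$. By \eqref{eq:e2}, $k\in\calH_{\rm a}$, whence $p=Rk\in\calH_{\rm a}$. Now (a) gives $\calH_{\rm s}=\{0\}$.

\emph{The absolutely continuous part.}
For $n\geq j$ we have
\[
\norm{W^{-n}T^nx-W^{-j}T^jx}^2=\norm{T^jx}^2-\norm{T^nx}^2.
\]
So the limit $Yx=\lim W^{-n}T^nx$ exists, $YT=WY$, and we need to show that $Y=0$. By \eqref{eq:e2}, $WYM^2\equiv YM^2U$. Equivalently, $L=M^2Y^*$ satisfies $UL\equiv LW$. By Corollary~\ref{cor:b3}, for every $y$ we have
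\[
a_n:=\norm{MY^*W^ny}^2\leq\norm{LW^ny}\norm{y}\to0,\qquad n\to\infty.
\]
On the other hand, $T^*Y^*=Y^*W^{-1}$ and $\norm{MT^*x}=\norm{R_1x}\leq\norm{Mx}$, so that $a_{n-1}\leq a_n$. Hence $a_0=0$. Since $M$ is injective, $Y=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:e2}}
Define $\Phi x=\{\jap{T^nx,k}\}_{n\geq0}$. We have $\abs{\jap{T^nx,k}}^2=\norm{T^nx}^2-\norm{T^{n+1}x}^2$, so by Lemma~\ref{lma:e3} the map $\Phi:\calH\to\ell^2$ is an isometry. Clearly $\Phi T=S^*\Phi$. By \eqref{eq:e2},
\[
S^*(\Phi R\Phi^*)=\Phi R_1\Phi^*=(\Phi R\Phi^*)S.
\]
Put $\Gamma=\Phi R\Phi^*$ in the linear case and $\Gamma=\calC\Phi R\Phi^*$ in the anti-linear case. Then $\Gamma$ is a Hankel operator and $\Gamma^*\Gamma=\Phi M^2\Phi^*$ (use \eqref{eq:b1} in the second case). This proves (i) and shows that $\Ker\Gamma=(\Ran\Phi)^\perp$.

(ii) If $\norm{q}<1$, then $T$ is injective, and so it is not unitarily equivalent to $S^*$. Hence $\Phi$ is not onto, and $\dim\Ker\Gamma=\infty$ by \eqref{eq:a2}. Suppose that $\norm{q}=1$ and $q\notin\Ran M$. Then $T$ is a partial isometry. By the strict Cauchy--Schwarz inequality, $\norm{R_1x}^2=\norm{Mx}^2-\abs{\jap{Mx,q}}^2>0$ for $x\neq0$. As $R_1=RT^*$, it follows that $T^*$ is an isometry. But $T^*=\Phi^*S\Phi$, so $\Ran\Phi$ is invariant under $S$ as well as under $S^*$. Therefore $\Ran\Phi=\ell^2$.

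(iii) For a polynomial $f$, by \eqref{eq:e2},
\[
f(S^*)\Gamma^*\Gamma=\Phi f(T)M^2\Phi^*\equiv\Phi M^2f(U)\Phi^*.
\]
If $\zeta\in Z_\Gamma(s)$, then \eqref{eq:b3} gives $s^2\abs{f(\overline\zeta)}\leq\norm{M}^2\norm{f(U)}_\ess$. Take $f(z)=2^{-n}(1+\zeta z)^n$. The left-hand side equals $s^2$, while the right-hand side tends to zero as $n\to\infty$ unless $\overline\zeta\in\spec_\ess(U)$. \qed

\section{Proof of Theorem~\ref{thm:B} (moduli)}\label{sec:f}

\subsection{The model}\label{sec:f1}
The following model will serve for both Theorem~\ref{thm:B} and Theorem~\ref{thm:C}. Let $\sigma\neq0$ be a finite measure on $(0,\infty)$ with bounded support. Let $G_j$ be countably many disjoint Borel sets of positive measure whose union has full measure. For each $j$, let $X_j\subset\bbT$ be a non-empty, at most countable set, and let $\xi_j\in\ell^2(X_j)$ be a unit vector with positive coordinates. Put
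\[
\calH=\bigoplus_jL^2(G_j,\sigma)\otimes\ell^2(X_j),\qquad
\calL=\bigoplus_jL^2(G_j,\sigma)\otimes\xi_j.
\]
We regard elements of $\calH$ as functions of $(s,\zeta)$ and identify $\calL$ with $L^2(\sigma)$. Let $M$ and $U_0$ be the operators of multiplication by $s$ and by $\zeta$. Then $\nu_M=\#X_j$ on $G_j$, the operator $U_0$ has pure point spectrum, and the subspaces $U_0^n\calL$, $n\in\bbZ$, span $\calH$.

We will always take for $q$ a function in $\calL$ which is positive almost everywhere. Then $p$ is cyclic for $M|_\calL$, and $M_1=M$ on $\calL^\perp$. Let $\calN\perp p$ be a closed subspace invariant under $R=JM$ and $R_1=J_1M_1$. It is invariant under $M^2=R^2$ and hence under $M$, so $\calN\perp\calL$. Since $M\calN=M_1\calN$ is dense in $\calN$, we conclude that
\begin{equation}
\calN\perp\calL,\qquad J\calN=\calN,\qquad J_1\calN=\calN.
\label{eq:f1}
\end{equation}
To verify condition (a) of Theorem~\ref{thm:e2}, it is enough to deduce from \eqref{eq:f1} that $U_0\calN=\calN$, because then $\calN$ is orthogonal to all $U_0^n\calL$.

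\subsection{The proof}
Necessity follows from \eqref{eq:a2} and Theorem~\ref{thm:A}. For sufficiency we may assume that the given operator is not zero. Let $\sigma$ and $\nu$ be its spectral measure and multiplicity function, and let $\overline Z$ be the complex conjugate of the set $Z$.

As the sets $G_j$, we take the individual atoms of $\sigma$ and the level sets of $\nu$ on the complement of the atoms. For a level set, we choose $X_j\subset\overline Z$ with $\#X_j=\nu$, which is possible by the hypothesis. For the atoms, we fix a sequence of distinct points of $\bbT$ converging to a point of $\overline Z$, and choose for $X_j$ pairwise disjoint subsets of this sequence with $\#X_j=\nu$. Then $M$ is unitarily equivalent to the non-zero part of the given operator, and $\spec_\ess(U_0)\subset\overline Z$.

If the prescribed kernel is infinite-dimensional, take $q>0$ with $\norm{q}<1$. Otherwise, by \eqref{eq:a2}, $\sigma$ charges every neighbourhood of zero, and we take $q>0$ with $\norm{q}=1$ and $q(s)/s\notin L^2(\sigma)$.

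Let $J_1$ be the complex conjugation in $\calH$. It commutes with $M$ and, as $q$ is real, with $M_1$. Put $J=J_1U_0$; this is an anti-linear isometric involution commuting with $M$. Since $U_0=J_1J$, condition (a) follows from \eqref{eq:f1}. By Lemma~\ref{lma:e1},
\[
R_1R=M_1MU_0\equiv M^2U_0,
\]
which is (b). Theorem~\ref{thm:e2} now gives a Hankel operator with the required modulus, and by Lemma~\ref{lma:b1}(ii) it belongs to $\Han(Z)$. \qed

\section{Proof of Theorem~\ref{thm:C} (self-adjoint operators)}\label{sec:g}

\subsection{Preamble}
Conditions (i), (ii) and (iii) are necessary by Proposition~\ref{prp:a1}(ii), Corollary~\ref{cor:d3} and Theorem~\ref{thm:A} respectively.

For sufficiency we need linear involutions $J$ and $J_1$. There will be four constructions of $J_1$, and the choice between them depends on the multiplicities at $\pm s$. The four resulting sets of $s$ are arbitrary Borel sets, and their spectral projections for $M$ do not commute with $M_1$. We deal with this difficulty first, by a special choice of $q$.

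\subsection{Splitting a rank one perturbation}

\begin{lemma}\label{lma:g1}
Let $\sigma$ be as in Section~\ref{sec:f1} and let $M$ be the multiplication by $s$ in $L^2(\sigma)$. Let $(0,\infty)$ be partitioned into Borel sets $B_1,\dots,B_4$, and put $P_i=\calE_M(B_i)$. Then there are a function $q>0$ with $\norm{q}<1$ and a unitary operator $V\equiv I$ such that $V^*M_1V$ commutes with all $P_i$. If $M$ is not invertible, then instead of $\norm{q}<1$ one can require that $\norm{q}=1$ and $q\notin\Ran M$.
\end{lemma}
\begin{proof}
Remove from $(0,\infty)$ a countable dense set containing no atoms of $\sigma$. By inner regularity, almost all of what remains is the union of at most countably many disjoint compact sets of positive measure, each contained in one of the $B_i$ and in a dyadic interval $[2^l,2^{l+1}]$. We call these sets \emph{pieces}. They are nowhere dense.

We will list the pieces as $\Delta_1,\Delta_2,\dots$ and set $q=\sum_nt_n\1_{\Delta_n}$ with $t_n>0$. Let $q_n$ be the $n$th partial sum, $p_n=Mq_n$, and let $A_n$ be the restriction of $M^2-\jap{\cdot,p_n}p_n$ to $\calL_n=L^2(\Delta_1\cup\dots\cup\Delta_n,\sigma)$. Starting from $\calL_0=\{0\}$, we keep the following properties at every step:
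\begin{enumerate}[\rm (1)]
\item
$\norm{q_n}<1$;
\item
$s^2\notin\spec(A_n)$ whenever $s$ belongs to an unused piece;
\item
there is a unitary $V_n$ in $\calL_n$ such that the $V_nP_iV_n^*$ are the spectral projections corresponding to a partition of $\spec(A_n)$ into four compact sets.
\end{enumerate}

\emph{Adding a piece.}
Let $\Delta$ be an unused piece and $g=M\1_\Delta$. Let $A(t)$ be the operator $A_{n+1}$ that corresponds to $p_{n+1}=p_n+tg$. By (2), $A(0)=A_n\oplus M^2|_{L^2(\Delta)}$ has property (3) with the unitary $V_n\oplus I$. Surround its four spectral sets by contours. If $\norm{tg}$ is small, then so is $\norm{A(t)-A(0)}_1$, and the Riesz projections $Q_i(t)$ of $A(t)$ for these contours are close to $Q_i(0)$ in trace norm. The operator $\sum_iQ_i(t)Q_i(0)$ is then close to $I$ in trace norm and intertwines $Q_i(0)$ with $Q_i(t)$. The same is true of the unitary factor $V(t)$ in its polar decomposition. Thus there is $\delta>0$ such that, for $\norm{tg}\leq\delta$, property (3) holds with
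\begin{equation}
V_{n+1}=V(t)(V_n\oplus I),\qquad\norm{V(t)-I}_1\leq2^{-n}.
\label{eq:g1}
\end{equation}
By (1), the operator $A_n\geq(1-\norm{q_n}^2)M^2|_{\calL_n}$ is invertible. So for all pieces $\Delta$ sufficiently close to zero, the new part of the spectrum can be surrounded by one fixed circle about the origin, and one $\delta$ serves for all of them.

Next we secure (2). If $s$ lies in another unused piece $\Delta'$, then $s^2\in\spec(A(t))$ if and only if $D_0(s)=t^2D_1(s)$, where
\[
D_0(s)=1-\jap{(M^2-s^2)^{-1}p_n,p_n},\qquad D_1(s)=\jap{(M^2-s^2)^{-1}g,g}
\]
and the resolvents are taken in $\calL_{n+1}$. By (2), $D_0$ does not vanish on $\Delta'$. The function $D_1/D_0$ is real analytic near the compact nowhere dense set $\Delta'$, and so it maps $\Delta'$ onto a nowhere dense set. By Baire's theorem, (2) holds for $A(t)$ for a dense set of $t>0$. We always choose $t$ from this set.

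\emph{The choice of pieces.}
For the first assertion, take the pieces in any order, with $t_n$ so small that \eqref{eq:g1} holds and $\norm{q}\leq1/2$. For the second, fix an enumeration of the pieces. At odd steps, take the first unused piece and a small $t$. At even steps, put $d=1-\norm{q_n}^2$. Since $M$ is not invertible, there are unused pieces $\Delta\subset(0,\eps]$ for arbitrarily small $\eps$. Take one of them with $\eps\leq\min\{\delta,\sqrt d/2\}$, where $\delta$ is the common value found above, and choose $t$ with
\[
d/4\leq\norm{t\1_\Delta}^2\leq d/2.
\]
Then $\norm{tg}\leq\delta$ and $\norm{tM^{-1}\1_\Delta}\geq1$. All pieces are eventually used, $\norm{q}=1$ and $q\notin\Ran M$.

\emph{Passing to the limit.}
Extend $V_n$ by the identity on $\calL_n^\perp$. By \eqref{eq:g1}, $V_n$ converges to a unitary $V\equiv I$. The projections $V_nP_iV_n^*$ commute with $M^2-\jap{\cdot,p_n}p_n$ on the whole of $L^2(\sigma)$. Hence $VP_iV^*$ commutes with $M_1^2$, and so with $M_1$.
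\end{proof}

\subsection{The involutions $J$ and $J_0$}
Let a non-zero operator satisfy the conditions of Theorem~\ref{thm:C}, with the spectral measure $\sigma$ and multiplicity function $\nu$. Write $\#Z=2n+r$, where $n\leq\infty$ is the number of pairs of non-real conjugate points in $Z$. We use the model of Section~\ref{sec:f1}. The sets $G_j$ are the atoms of $\sigma$ and the level sets of
\[
(a,b)=(\nu(s),\nu(-s))
\]
on the complement of the atoms. Each $X_j$ will be symmetric under conjugation, and each $\xi_j$ will be fixed by the flip $(Ff)(s,\zeta)=f(s,\overline\zeta)$.

The operators $F$, $FU_0$ and $U_0F$ are self-adjoint involutions. In $\ell^2(X_j)$, a pair of non-real conjugate points contributes one eigenvalue $+1$ and one eigenvalue $-1$ to each of them. A real point $\zeta$ contributes the eigenvalue $1$ to $F$ and the eigenvalue $\zeta$ to $FU_0$. We fix $\zeta_0\in Z\cap\{1,-1\}$, and assign to each $G_j$ a type, a set $X_j$ and a sign $\eta$ as follows.

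\emph{Type I: $\abs{a-b}\leq1$.} We put
\[
J=\eta FU_0,\qquad J_0=\eta F.
\]
If $\abs{a-b}=1$, then $X_j$ consists of $\zeta_0$ and $\min\{a,b\}$ conjugate pairs, and $\eta=(a-b)\zeta_0$. If $a=b$, then $\eta=1$ and $X_j$ consists of $a$ conjugate pairs, with one exception. If $G_j$ is not an atom and $a=b>n$, then condition (iii) forces $r=2$ and $a=n+1$, and we take $X_j=Z$.

\emph{Type II: $\abs{a-b}=2$.} By conditions (i) and (ii), in this case $r=2$ and $\sigma$ is absolutely continuous on $G_j$. We put
\[
J=\eta F,\qquad J_0=\eta U_0F,\qquad\eta=\sign(a-b),
\]
and $X_j$ consists of $1$, $-1$ and $\min\{a,b\}$ conjugate pairs.

If $G_j$ is not an atom, then by (iii) at most $n$ pairs are needed, and we take them from $Z$. For the atoms, we take the pairs from a sequence of distinct pairs converging to $\zeta_0$, using each at most once. In this way we obtain self-adjoint involutions $J$ and $J_0$ in $\calH$ that commute with $M$ and satisfy
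\[
J_0J=U_0,\qquad\spec_\ess(U_0)\subset Z.
\]
Over $G_j$, the eigenvalues $1$ and $-1$ of $J$ have multiplicities $a$ and $b$. So $R=JM$ is unitarily equivalent to the non-zero part of the given operator.

\subsection{The involution $J_1$}
Group the sets $G_j$ into $B_1,\dots,B_4$ according to their type and sign, and let $\calH_i$ and $\calL_i$ be the corresponding parts of $\calH$ and $\calL$. By construction,
\begin{equation}
J_0=\eta I\text{ on $\calL_i$ for type I},\qquad J=\eta I\text{ on $\calL_i$ for type II}.
\label{eq:g2}
\end{equation}
Apply Lemma~\ref{lma:g1} in $\calL$. We take $\norm{q}<1$ if the prescribed kernel is infinite-dimensional. If it is trivial, then $M$ is not invertible, and we take $\norm{q}=1$ and $q\notin\Ran M$. Extend $V$ by the identity on $\calL^\perp$ and set $\widetilde M=V^*M_1V$. This operator is reduced by every $\calL_i$ and coincides with $M$ on $\calL^\perp$. By Lemma~\ref{lma:e1}, $\widetilde M\equiv M$.

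Define an isometry $\Omega$ in $\calH$ as follows. On each $\calL_i$ of type II, where $M$ is absolutely continuous, it is the wave operator
\[
\Omega=\slim_{t\to\infty}\ee^{\ii t\widetilde M}\ee^{-\ii tM}:\calL_i\to\calL_i,
\]
which exists by Proposition~\ref{prp:b2}. On the orthogonal complement of these subspaces, $\Omega$ is the identity. By \eqref{eq:g2}, $\Omega$ commutes with $J$. Therefore
\[
\widetilde J=\Omega J_0\Omega^*+J(I-\Omega\Omega^*)
\]
is a self-adjoint involution.

Let us check that $\widetilde J$ commutes with $\widetilde M$. On $\calH_i$ of type I we have $\widetilde J=J_0$. This operator is a scalar on $\calL_i$, and on $\calH_i\ominus\calL_i$ it commutes with $M=\widetilde M$. On $\calH_i$ of type II we have $\widetilde M\Omega=\Omega M$, so both $\Omega J_0\Omega^*$ and $\Omega\Omega^*$ commute with $\widetilde M$; and $J$ commutes with $\widetilde M$ there by \eqref{eq:g2}. It follows that
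\[
\boxed{J_1=V\widetilde JV^*}
\]
commutes with $M_1$.

\subsection{Completing the proof}
We verify the assumptions of Theorem~\ref{thm:e2}. The unitary operator
\[
U=\widetilde JJ=\Omega U_0\Omega^*+(I-\Omega\Omega^*)
\]
has pure point spectrum. Its essential spectrum lies in $Z$, because the second term can be non-zero only if type II occurs, and then $1\in Z$. Furthermore,
\[
R_1R=V\widetilde M\widetilde JV^*MJ\equiv\widetilde M\widetilde J\widetilde MJ=\widetilde M^2U\equiv M^2U,
\]
which is (b).

Let $\calN$ satisfy \eqref{eq:f1} and let $x\in\calN$. The operators $V$, $\Omega$ and their adjoints act as the identity on $\calL^\perp$, which contains both $x$ and $J_1x$. Hence
\[
V\Omega J_0x=J_1x=V\Omega J_1x.
\]
Since $V\Omega$ is injective, $J_0=J_1$ on $\calN$. Thus $U_0\calN=J_0J\calN=\calN$, and (a) holds.

Theorem~\ref{thm:e2} gives a self-adjoint Hankel operator $\Gamma$, unitarily equivalent to the given operator, with all $Z_\Gamma(s)$ contained in $\overline Z=Z$. By Lemma~\ref{lma:b1}(ii), $\Gamma\in\Han(Z)$. The proof of Theorem~\ref{thm:C} is complete. \qed

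\section{Proof of Theorem~\ref{thm:D} (the Hankel equation)}\label{sec:h}

\subsection{The shift in $L^2(\bbR_+)$}\label{sec:h1}
The Laguerre basis identifies $e$ and $S$ with
\[
e(t)=\sqrt2\ee^{-t},\qquad(Sf)(t)=f(t)-2\int_0^t\ee^{s-t}f(s)\dd s,
\]
and $HS=S^*H$; see \cite[Section 5]{Pu}. A direct calculation shows that $H(I-S^2)$, $H(I+S)$ and $H(I-S)$ are integral Hankel operators with the kernel functions
\[
-4\int_0^\infty x\ee^{-x}h'(t+x)\dd x,\qquad
2\int_0^\infty\ee^{-x}\bigl(h(t)-h(t+x)\bigr)\dd x,
\]
and $2\int_0^\infty\ee^{-x}h(t+x)\dd x$ respectively. Under the assumptions of the first, second and third rows of the table in Section~\ref{sec:a5}, the corresponding function is $O(\abs{\log t})$ at zero and $O(t^{-2})$ at infinity, so the operator is Hilbert--Schmidt. The table now follows from \eqref{eq:b3} and Lemma~\ref{lma:b1}(ii).

\subsection{Parts (i) and (ii)}
Let $L^2_\alpha$ be the space with the norm $\norm{m^\alpha f}$. It contains $\calB_0$ if $\alpha>0$. The ratio $m(t)/m(s)$ lies between $m(t/s)$ and $1/m(t/s)$, so the Schur test gives
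\[
\norm{m^\alpha Hm^{-\alpha}-H}\leq C\int_0^\infty\frac{m(x)^{-\abs{\alpha}}-1}{(1+x)\sqrt x}\dd x,\qquad\abs{\alpha}<\tfrac12.
\]
In particular, $H$ is bounded in $L^2_\alpha$. If $\calV(E)\neq\{0\}$, then $E$ is an eigenvalue of $m^\alpha Hm^{-\alpha}$ for all small $\alpha>0$. These operators converge to $H$ in norm as $\alpha\to0$, and (i) follows.

For (ii), put $\varkappa(t)=(1+\abs{\log t})^{-1}$. The operator $H\varkappa$ is Hilbert--Schmidt, and $H_\varkappa=\varkappa^{-1}H\varkappa$ is bounded by the Schur test. Let $\int^\oplus\calH(E)\dd\rho(E)$ be the spectral representation of $H$, and let $g_n$ be an orthonormal basis in $L^2(\bbR_+)$. Then
\[
\int E^2\sum_n\norm{(\varkappa g_n)(E)}^2\dd\rho(E)<\infty.
\]
So for a.e. $E\neq0$ the formula $\Psi_Eg_n=(\varkappa g_n)(E)$ defines a bounded operator $\Psi_E$ from $L^2(\bbR_+)$ to $\calH(E)$, and for each $g$ we have $\Psi_Eg=(\varkappa g)(E)$ a.e. For a.e. $E\neq0$, the range of $\Psi_E$ is dense (because $\Ran\varkappa$ is dense) and $\Psi_EH_\varkappa=E\Psi_E$. Hence $x\mapsto f=\varkappa^{-1}\Psi_E^*x$ is an injective linear map from $\calH(E)$ to solutions of $Hf=Ef$ with $\varkappa f\in L^2$. By the equation and the Cauchy--Schwarz inequality, $\abs{f(t)}\leq C(1+\abs{\log t})t^{-1/2}$. Thus $f\in\calV(E)$.

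\subsection{Part (iii)}
Write $(f,g)=\int_0^\infty f(t)g(t)\dd t$, $B=S-S^*$ and $y=SHe$. From $HS=S^*H$ and $SS^*=I-\jap{\cdot,e}e$ one obtains the identity used in \cite{MPT,Pu}:
\begin{equation}
BHf+HBf=(f,e)y-(f,y)e.
\label{eq:h1}
\end{equation}
The operators $S$ and $S^*$ are bounded in $L^2_{\pm1/4}$. Indeed, the kernel $(m(t)/m(s))^{\pm1/4}\ee^{-\abs{t-s}}$ is at most $C\ee^{-\abs{t-s}/2}$ for $t,s>1$, and it is square integrable over the remaining region. Hence $e,y\in L^2_{-1/4}$, and \eqref{eq:h1} extends by continuity to $f\in L^2_{1/4}$.

We need two properties of the operator
\[
(Bf)(t)=2\int_0^\infty\sign(s-t)\ee^{-\abs{t-s}}f(s)\dd s.
\]
First, $B$ is injective on $\calB_0$. For if $Bf=0$, then $g=(I-S)f=(I-S^*)f$ satisfies $g'=2f-g$, $g'=g-2f$ and $g(0)=0$, whence $g=f=0$.

Secondly, $B$ maps $\calV(\pm E)$ into $L^2_{-1/4}\subset L^2$. Indeed, differentiating the equation and using \eqref{eq:a4}, we find that $f'(t)=O(t^{-3/2+\eps})$ at infinity. Therefore
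\[
(Bf)(t)=2\int_0^{t/2}\ee^{-x}\bigl(f(t+x)-f(t-x)\bigr)\dd x+O(\ee^{-t/4})=O(t^{-3/2+\eps})
\]
as $t\to\infty$, while $Bf$ is bounded near zero.

Put $\ell f=((f,e),(f,y))\in\bbC^2$. If $f\in\calV(\pm E)$ and $\ell f=0$, then \eqref{eq:h1} shows that $Bf\in\Ker(H\pm E)$. Since $B$ is injective,
\begin{equation}
\dim\calV(\pm E)\leq\dim\ell\calV(\pm E)+\dim\Ker(H\pm E).
\label{eq:h2}
\end{equation}
Now let $f\in\calV(E)$ and $g\in\calV(-E)$, and pair \eqref{eq:h1} with $g$. As $Bf\in L^2_{-1/4}$ and $g\in L^2_{1/4}$, Fubini's theorem gives
\[
(HBf,g)=(Bf,Hg)=-E(Bf,g)=-(BHf,g).
\]
Consequently $(f,e)(g,y)-(f,y)(g,e)=0$. Thus $\ell\calV(E)$ and $\ell\calV(-E)$ annihilate each other with respect to a non-degenerate bilinear form on $\bbC^2$, and the sum of their dimensions is at most two. Adding the two inequalities \eqref{eq:h2}, we obtain (iii). \qed

\end{document}
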